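\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{^{\otimes n}}
\newcommand{\oN}{^{\otimes N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Second-Order Hypothesis Testing for\\ Mixed and Compound Quantum Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{second-order} optimum exponent is determined for testing one mixed memoryless quantum source against another. No commutativity is assumed, and the mixing measures are arbitrary except that the alternative one is supported on faithful states. The limit law is a minimum of jointly Gaussian variables. For a faithful null state and a regular alternative mixture, it is the derivative of the regularized divergence in a Gaussian direction. We next obtain the exact $\sqrt n$ term for composite i.i.d.\ quantum hypothesis testing. Finally, for the correlated hypotheses of the generalized quantum asymptotic equipartition property, we reduce the remainder from $O(n^{2/3}\log n)$ to $O(\sqrt n)$, which answers a question of Fang, Fawzi and Fawzi, and we find the exact Gaussian term when the null hypothesis is memoryless.
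\end{abstract}

\begin{IEEEkeywords}
Composite Hypothesis, Information Spectrum, Mixed Source, Quantum Stein's Lemma, Second-Order Exponent
\end{IEEEkeywords}

\section{Introduction}
Let
\begin{equation}\label{mixed}
\bar\rho_n=\int_\Theta\rho_\theta\on\,dw(\theta),\qquad \bar\sigma_n=\int\sigma\on\,dv(\sigma)
\end{equation}
be two \emph{mixed memoryless sources}, where $\rho_\theta$ and $\sigma$ are states on $\cH=\mathbb C^d$ and $w,v$ are probability measures. A test $0\le T_n\le I$ of the null hypothesis $\bar\rho_n$ against the alternative $\bar\sigma_n$ has error probabilities
\[
\mu_n=\Tr\bar\rho_n(I-T_n),\qquad \lambda_n=\Tr\bar\sigma_nT_n .
\]
We seek the best $R$ and $S$ for which $\lambda_n\simeq e^{-nR-\sqrt nS}$ is possible with $\mu_n$ asymptotically at most $\eps$. The classical problem is the case of diagonal matrices.

For two memoryless sources the best $R$ is $D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$ \cite{HP,ON}. The best $S$ is a Gaussian quantile, found by Strassen \cite{Str} in the classical case and by Li \cite{Li} and Tomamichel and Hayashi \cite{TH} in the quantum case. For classical sources, Han and Nomura \cite{HN} found $S$ when the null hypothesis is mixed, and $R$ when both hypotheses are mixed. They left open the second-order problem for two mixed sources.

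A quantum mixed alternative is much harder, because it does not behave like its worst component. Berta, Brand\~ao and Hirche \cite{BBH} showed that $R$ is a \emph{regularized} divergence, which can be smaller than every pairwise divergence, even with two alternative states \cite{MSW}. The first-order theory has since been extended to more general null hypotheses \cite{Lami,KY} and to fixed $\eps$ \cite{FCCGH,HC}. Exact second-order terms are known for special composite alternatives which reduce to a single memoryless one \cite{HT,GR}; we know of none for a general noncommuting family. For a broad class of correlated hypotheses, Fang, Fawzi and Fawzi \cite{FFF} bounded the second-order term by $O(n^{2/3}\log n)$ and asked whether it is $O(\sqrt n)$.

In this paper we solve the second-order problem for (\ref{mixed}) with \emph{general mixtures} (Theorem \ref{th:mixed}) and for composite i.i.d.\ hypotheses (Theorem \ref{th:compound}). The null states are arbitrary. The alternative states form a compact set of faithful states, which corresponds to the continuity of the divergence used in \cite[Sec.~IV]{HN}. We also answer the question of \cite{FFF} affirmatively, for alternatives of full support (Theorem \ref{th:corr}).

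The central step is a limit theorem for $\log\bar\sigma_n$ (Theorem \ref{th:limit}). On the scale $\sqrt n$ this operator behaves as a maximum of sums of one-site observables. Although these observables do not commute, those which can attain the maximum are forced to have \emph{commuting fluctuations}. The limit is therefore a classical random variable.

Several tools come from earlier work. The universal symmetric state is due to \cite{Hay,CKR} and was used for composite testing in \cite{HT}. Comparison of an alternative with unnormalized one-site operators appears in \cite{MSW,FMVW}. Stability of the logarithm under removal of one site was used at first order in \cite{HC}; see also \cite{MSR}. Our Gaussian model is the pure-state form of local asymptotic normality \cite{KG}. The one deep result that we quote is Berndtsson's positivity theorem \cite{Ber}. We apply it by the comparison argument of \cite{Ber2}, which Finski \cite{Fin} used to study logarithms of transfer operators at leading order.

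Section II reduces testing to the spectrum of one operator. Section III proves the limit theorem, and Section IV applies it to mixed sources. Compound sources, memoryless and correlated, are the subject of Section V. Section VI lists the remaining questions. Three lemmas are proved in the appendices.

\section{General formula for $\eps$-hypothesis testing}
To treat mixed and compound sources together, let the null hypothesis be a set $\cN_n$ of states on $\cH\on$ and the alternative a set $\cB_n$ of positive semidefinite operators, both closed under permutations of the sites. Put
\[
\mu_n=\sup_{\gamma\in\cN_n}\Tr\gamma(I-T_n),\qquad\lambda_n=\sup_{\sigma\in\cB_n}\Tr\sigma T_n,\qquad \beta_n(\eps)=\inf\{\lambda_n\mid\mu_n\le\eps\}.
\]
An operator is \emph{symmetric} if it commutes with the permutations. Averaging over permutations increases neither error, so all tests will be symmetric. We write $\{M\le a\}$ for a spectral projection, $H(\rho)$ for the entropy, and $X^{(n)}=X_1+\dots+X_n$, where $X_i$ is $X$ acting on site $i$. The operator monotonicity of $\log x$, $-1/x$ and $x^t$ $(0\le t\le1)$ is used without comment.

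Let $E$ be the Hilbert--Schmidt space of $d\times d$ matrices and $m=d^2$. Inner products are linear in the second argument. Operators on $\cH\on$ act on $E\on$ by left multiplication, so that $\ip{z\on}{Mz\on}=\Tr\rho_z\on M$ with $\rho_z=zz^*$. The symmetric subspace $E_n\subset E\on$ has dimension $d_n=\binom{n+m-1}{n}$. Its projection is $d_n\int P_z\on dz$, where $dz$ is the uniform probability on the unit sphere and $P_z$ projects onto $z$. Put $\omega_n=\int\rho_z\on dz$. A symmetric state $\gamma$ has the purification $\sqrt\gamma\in E_n$, and hence
\begin{equation}\label{univ}
\gamma\le d_n\omega_n .
\end{equation}
The state $\omega_n$ commutes with all $U\on$. By Schur--Weyl duality it is a linear combination of permutations, so it commutes with every symmetric operator.

\begin{definition}
Symmetric operators $\Omega_n>0$ \emph{represent} the alternative if, for some $\kappa_n\ge1$ with $\log\kappa_n=o(\sqrt n)$,
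\[
\kappa_n^{-1}\Tr\Omega_nT\le\sup_{\sigma\in\cB_n}\Tr\sigma T\le\kappa_n\Tr\Omega_nT\qquad\text{for all symmetric }T\ge0 .
\]
The \emph{divergence density operator} is then $Z_n=\log\omega_n-\log\Omega_n$.
\end{definition}

\begin{lemma}\label{lem:oneshot}
Let $a\in\mathbb R$, $\Pi=\{Z_n\le a\}$ and $p=\sup_{\gamma\in\cN_n}\Tr\gamma\Pi$. The test $I-\Pi$ has $\mu_n=p$ and $\lambda_n\le\kappa_ne^{-a}$. Every test satisfies
\[
\sqrt{1-\mu_n}\le\sqrt{1-p}+\sqrt{d_n\kappa_ne^a\lambda_n}.
\]
\end{lemma}
\begin{IEEEproof}
The first claim follows from $\Omega_n(I-\Pi)\le e^{-a}\omega_n$. Let $\gamma$ be the permutation average of an element of $\cN_n$. By the triangle inequality,
$\|\sqrt{T_n}\sqrt\gamma\|_2\le\|(I-\Pi)\sqrt\gamma\|_2+\|\sqrt{T_n}\,\Pi\sqrt\gamma\|_2$.
The second claim follows since $\Pi\gamma\Pi\le d_n\Pi\omega_n\Pi\le d_ne^a\Omega_n$.
\end{IEEEproof}

\begin{definition}[Second-order optimum exponent \cite{HN}]
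For $0\le\eps<1$, $B_\eps(R)$ is the supremum of all $S$ for which some sequence of tests satisfies
\[
\limsup_{n\to\infty}\mu_n\le\eps,\qquad\liminf_{n\to\infty}\frac1{\sqrt n}\log\frac1{\lambda_ne^{nR}}\ge S .
\]
\end{definition}

The following is a form of the information-spectrum formula (cf.\ \cite{HN,NH}) in which the projection does not depend on the null hypothesis.

\begin{theorem}\label{th:general}
$B_\eps(R)=\sup\{S\mid K(R,S)\le\eps\}$, where
\[
K(R,S)=\limsup_{n\to\infty}\sup_{\gamma\in\cN_n}\Tr\gamma\{Z_n\le nR+\sqrt nS\}.
\]
\end{theorem}
\begin{IEEEproof}
1) \emph{Direct Part:} Use the test of Lemma \ref{lem:oneshot} with $a=nR+\sqrt nS$.

2) \emph{Converse Part:} If $S$ is achieved, the inequality of that lemma with $a=nR+\sqrt n(S-\delta)$ gives $K(R,S-\delta)\le\eps$ for every $\delta>0$.
\end{IEEEproof}

\section{Mixed memoryless alternative hypothesis}
\subsection{Comparison with one-site observables}
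Fix $b\ge1$. A nonempty compact set $\cA$ of matrices is \emph{admissible} if $e^{-b}I\le A\le I$ for all $A\in\cA$; the traces need not be one. In this subsection the constants $C$ depend only on $d$ and $b$.

Partition $\cA$ into at most $(Cn)^m$ Borel cells such that $A\le e^{1/n}A'$ for any two points of a cell. Choose one point from each cell, and let $\Omega_n=\Omega_n(\cA)$ be the average of their $n$th tensor powers. With $\kappa_n=e(Cn)^m$,
\begin{equation}\label{dom}
A\on\le\kappa_n\Omega_n\quad(A\in\cA),\qquad\text{and so}\qquad\Omega_{n_1+\dots+n_k}\le\bigotimes_{j=1}^k\kappa_{n_j}\Omega_{n_j}.
\end{equation}
Put $L_n=\log\Omega_n$ and define
\[
\cT=\cT(\cA)=\{X\ge-2bI\mid X^{(n)}\le L_n+\log\kappa_n\text{ for all }n\},\qquad f(\rho)=\max_{X\in\cT}\Tr\rho X .
\]
The set $\cT$ is compact and convex and contains every $\log A$. Its elements satisfy $X\le0$, since $L_n\le0$.

\begin{definition}
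Let $\ell\ge1$. A Hermitian operator $L$ on $\cH\on$ is \emph{$\ell$-local} if for each site $i$ there is $O_i>0$, acting trivially on site $i$, with $O_i\le e^L\le e^\ell O_i$.
\end{definition}

Replacing the $i$th factor of each term of $\Omega_n$ by $e^{-b}I$ shows that $L_n$ is $b$-local. The exponential function is not operator monotone, but for local operators the defect is only cubic.

\begin{lemma}[Lower Comparison Lemma]\label{lem:lower}
Let $L$ be $\ell$-local, let $X^{(n)}\le L+c$ with $c\in\mathbb R$, and put $M=n\ell^2\|X\|$. Then
\begin{align}
e^{-t(L+c)}&\le e^{3Mt^3}e^{-tX^{(n)}}&&(0\le t\le1/(2\ell)),\label{low1}\\
r\,i[L,X^{(n)}]&\le L+c-X^{(n)}+32Mr^2&&(r\in\mathbb R).\label{low2}
\end{align}
\end{lemma}
\begin{IEEEproof}
We may take $c=0$. For $\tau=1/(2\ell)$ we have $O_i^{2\tau}\le e^{2\tau L}\le eO_i^{2\tau}$, so
\[
\|e^{\tau L}X_ie^{-\tau L}\|=\|(e^{\tau L}O_i^{-\tau})X_i(O_i^\tau e^{-\tau L})\|\le\sqrt e\,\|X\| .
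\]
Taking adjoints gives the same bound at $-\tau$, and an imaginary shift of $\tau$ does not change the norm. By the three lines theorem, $F(\tau)=e^{\tau L}X^{(n)}e^{-\tau L}$ has norm at most $2n\|X\|$ on $|\Rea\tau|\le1/(2\ell)$. Cauchy's estimate gives $\|F''\|\le64M$ on $|\Rea\tau|\le1/(4\ell)$, and on this strip
\[
\|F(\tau)-X^{(n)}-\tau[L,X^{(n)}]\|\le32M|\tau|^2 .
\]
Conjugating $X^{(n)}\le L$ by $e^{irL}$ gives $F(ir)\le L$, and (\ref{low2}) follows.

For $0\le u\le1/(4\ell)$, the operator $Y(u)=e^{uX^{(n)}}e^{-uL}$ satisfies $Y'=Y(F(u)-L)$. Since $[L,X^{(n)}]$ is anti-Hermitian, the Hermitian part of $F(u)-L$ is at most $32Mu^2$. Hence $(YY^*)'\le64Mu^2\,YY^*$, and $YY^*\le e^{64Mu^3/3}$. At $u=t/2$ this implies (\ref{low1}).
\end{IEEEproof}

\begin{lemma}[Upper Comparison Lemma]\label{lem:upper}
For $0<t\le1$ and $\varphi\in E_n$,
\begin{equation}\label{up}
\ip\varphi{e^{tL_n}\varphi}\le e^{tbm}\,d_n\int|\ip{z\on}\varphi|^2\,\max_{X\in\cT}\ip z{e^{-tX}z}^{-n}\,dz .
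\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

We evaluate (\ref{up}) in coordinates centred at a unit vector $\psi$. Up to a phase, every unit vector is of the form
\begin{equation}\label{coord}
z(\zeta)=\sqrt{1-|\zeta|^2/n}\,\psi+\zeta/\sqrt n,\qquad\zeta\perp\psi,\quad|\zeta|\le\sqrt n .
\end{equation}
Under $dz$ the vector $\zeta$ is uniform on this ball, so $d_n\,dz=(1+O(1/n))\pi^{1-m}d\zeta$. The trace distance of $P_{z(\zeta)}$ and $P_\psi$ is $|\zeta|/\sqrt n$. Thus Jensen's inequality gives, for $t=s/\sqrt n$,
\begin{equation}\label{weight}
\max_{X\in\cT}\ip{z(\zeta)}{e^{-tX}z(\zeta)}^{-n}\le\exp\big(s\sqrt nf(\rho_\psi)+2bs|\zeta|\big).
\end{equation}

\begin{lemma}\label{lem:rate}
For every state $\rho$,
\[
nf(\rho)-\log\kappa_n\le\Tr\rho\on L_n\le nf(\rho)+C\sqrt n .
\]
Hence the regularized divergence is
\[
D_\cA(\rho):=\lim_{n\to\infty}\frac1nD(\rho\on\|\Omega_n)=-H(\rho)-f(\rho)=\min_{X\in\cT}D(\rho\|e^X).
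\]
Moreover, $\cT=\{X\ge-2bI\mid D(\rho\|e^X)\ge D_\cA(\rho)\text{ for all states }\rho\}$, so $\cT$ is determined by the function $D_\cA$.
\end{lemma}
\begin{IEEEproof}
The lower bound holds by the definition of $\cT$. Take $\psi=\sqrt\rho$, $\varphi=\psi\on$ and $t=1/\sqrt n$ in (\ref{up}). By (\ref{weight}) and $|\ip{z(\zeta)}\psi|^{2n}\le e^{-|\zeta|^2}$, the right-hand side is at most $Ce^{\sqrt nf(\rho)}$. Jensen's inequality gives the upper bound. Finally, if $\Tr\rho X\le f(\rho)$ for all $\rho$, the minimax theorem gives $X'\in\cT$ with $X\le X'$. Then $X\in\cT$ provided $X\ge-2bI$.
\end{IEEEproof}

\begin{lemma}[Commutation Lemma]\label{lem:comm}
Put $c_\rho(X)=f(\rho)-\Tr\rho X$. For $X,X'\in\cT$,
\[
|\Tr\rho[X,X']|^2\le C\big(c_\rho(X)+c_\rho(X')\big).
\]
\end{lemma}
\begin{IEEEproof}
Let $\rho(u)=e^{-iuX}\rho e^{iuX}$ and
\[
q(u)=\frac1n\Tr\rho(u)\on\big(L_n+\log\kappa_n-X^{(n)}\big)\ge0 .
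\]
The expectation of (\ref{low2}) in $\rho(u)\on$ reads $-rq'(u)\le q(u)+Cr^2$ for all real $r$. Thus $q'^2\le4Cq$, and so $q(u)\le2q(0)+2Cu^2$. Letting $n\to\infty$ with Lemma \ref{lem:rate}, we obtain
\[
f(\rho(u))-\Tr\rho X\le2c_\rho(X)+2Cu^2 .
\]
On the other hand, $f(\rho(u))\ge\Tr\rho(u)X'\ge\Tr\rho X'+iu\Tr\rho[X,X']-Cu^2$. Therefore
$iu\Tr\rho[X,X']\le c_\rho(X)+c_\rho(X')+3Cu^2$ for all real $u$. Optimize over $u$.
\end{IEEEproof}

\subsection{Limit law of the divergence density}
For a Hermitian matrix $X$ put
\[
\eta_\rho(X)=(X-\Tr\rho X)\sqrt\rho\in E,\qquad\Gamma_\rho(X)=\Rea\ip{\eta_\rho(X)}\Xi ,
\]
where $\Xi$ is a standard Gaussian vector in $E\cong\mathbb R^{2m}$. Thus $\Gamma_\rho$ is the centred Gaussian field with covariance $\Rea\Tr\rho XY-\Tr\rho X\Tr\rho Y$. We take $\log\rho$ on the support of $\rho$; the vector $\eta_\rho(\log\rho)$ is continuous in $\rho$. Define
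\begin{align*}
W_n(\rho,\cA)&=\min_{X\in\cT}\big[\sqrt n\,c_\rho(X)+\Gamma_\rho(\log\rho-X)\big],\\
W(\rho,\cA)&=\min\big\{\Gamma_\rho(\log\rho-X)\bigm|X\in\cT,\ D(\rho\|e^X)=D_\cA(\rho)\big\}.
\end{align*}
We have $|W_n|\le C|\Xi|$, and by compactness $W_n$ increases to $W$ for each $\Xi$.

\begin{theorem}\label{th:limit}
Let $Z_n=\log\omega_n-\log\Omega_n(\cA)$. The L\'evy distance between the distribution of $(Z_n-nD_\cA(\rho))/\sqrt n$ in the state $\rho\on$ and the distribution of $W_n(\rho,\cA)$ tends to zero, uniformly over all states $\rho$ and admissible sets $\cA$. For fixed $\rho$ and $\cA$ the limit is $W(\rho,\cA)$, and
\begin{equation}\label{mean}
\min_vD\Big(\rho\on\Big\|\int_\cA A\on dv(A)\Big)=nD_\cA(\rho)+\sqrt n\,\EE W(\rho,\cA)+o(\sqrt n).
\end{equation}
\end{theorem}

\begin{remark}
Let $\Delta$ be the traceless Hermitian Gaussian matrix with $\Tr\Delta X=\Gamma_\rho(X)$. For faithful $\rho$, differentiating the minimum in Lemma \ref{lem:rate} gives
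\[
W(\rho,\cA)=\lim_{u\downarrow0}\frac{D_\cA(\rho+u\Delta)-D_\cA(\rho)}u .
\]
So the first-order exponent, as a function of $\rho$, determines the second-order one. Where it is differentiable, $W$ is a centred Gaussian variable. At every other faithful state $\EE W<0$, and (\ref{mean}) shows that the regularization converges at the exact rate $n^{-1/2}$.
\end{remark}

\begin{IEEEproof}[Proof of Theorem \ref{th:limit}]
Take any sequence $(\rho_n,\cA_n)$ indexed by infinitely many $n$. It suffices to find a subsequence along which both distributions have the same limit. At block length $n$, the symbols $L_n,\cT,f,c$ refer to $\cA_n$.

1) \emph{The limit variable.}
Pass to a subsequence along which $\rho_n\to\rho$ and the sets
\[
\cC_n=\{(X,\sqrt n\,c_{\rho_n}(X))\mid X\in\cT\}
\]
converge to a closed set $\cC$ in the Painlev\'e--Kuratowski sense \cite[Ch.~4]{RW}. This means that every point of $\cC$ is a limit of points of $\cC_n$, and every cluster point of such a sequence belongs to $\cC$. The set $\cC$ contains a point $(X,0)$.

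Let $\psi=\sqrt\rho$. Consider the real span of $\eta_\rho(\log\rho)$ and the vectors $\eta_\rho(X)$ with $(X,c)\in\cC$. It lies in $\psi^\perp$. The inner product is real on it, by Lemma \ref{lem:comm} and $\Tr\rho[\log\rho,X]=0$. It therefore has a real basis $y_1,\dots,y_k$ which is orthonormal in $E$. Let $a_0$ and $a(X)$ in $\mathbb R^k$ be the coordinates of $\eta_\rho(\log\rho)$ and $\eta_\rho(X)$, and put
\[
h(x)=\max_{(X,c)\in\cC}[a(X)\cdot x-c],\qquad\chi(x)=a_0\cdot x-h(x).
\]
For fixed $\Xi$, the minimizers in $W_n(\rho_n,\cA_n)$ have bounded penalty $\sqrt n\,c_{\rho_n}(X)$. Hence $W_n(\rho_n,\cA_n)\to\chi(\xi)$, where $\xi=(\Rea\ip{y_j}\Xi)_j$ is standard Gaussian in $\mathbb R^k$.

2) \emph{Removal of $\omega_n$.}
Let $\psi_n=\sqrt{\rho_n}$. For a Hermitian operator $Y$ on $E$ write $\tilde Y=(Y-\ip{\psi_n}{Y\psi_n})^{(n)}/\sqrt n$. Let $J_n$ be \emph{right} multiplication on $E$ by $\log\max(\rho_n,n^{-2})$. The operators $\log\omega_n$, $L_n$ and $J_n^{(n)}$ commute, so they have a joint distribution in the vector $\psi_n\on$.

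The states $\omega_n$ and $\rho_n\on$ commute. Under $\rho_n\on$ their ratio is at least $1/d_n$ by (\ref{univ}), and it exceeds $n$ with probability at most $1/n$. The truncation at $n^{-2}$ has an effect with probability at most $d/n$. Thus $\log\omega_n-J_n^{(n)}=O(\log n)$ with probability tending to one. Also $n\ip{\psi_n}{J_n\psi_n}=-nH(\rho_n)+o(1)$. It remains to show that the distribution of
\[
\hat Z_n=\tilde J_n-\hat L_n,\qquad\hat L_n=(L_n-nf(\rho_n))/\sqrt n,
\]
in $\psi_n\on$ converges to that of $\chi(\xi)$.

3) \emph{Gaussian model.}
Choose unitaries $U_n\to I$ on $E$ with $U_n\psi=\psi_n$. Call a sequence $u_n\on$ \emph{coherent} with parameters $(\alpha,y)$ if
\[
U_n^*u_n=(1+\alpha_n/n)\psi+y^n/\sqrt n,\qquad y^n\perp\psi,\quad\alpha_n\to\alpha,\quad y^n\to y .
\]
The inner product of two coherent sequences tends to $\exp(\bar\alpha+\alpha'+\ip y{y'})$. Suppose that $\|Y_n\|=O(\log n)$ and $(Y_n-\ip{\psi_n}{Y_n\psi_n})\psi_n\to\eta$. A Taylor expansion on one site shows that $e^{s\tilde Y_n}$ preserves coherence and changes the parameters to
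\begin{equation}\label{shift}
\big(\alpha+s\ip\eta y+s^2|\eta|^2/2,\ y+s\eta\big).
\end{equation}

Let $p(x)=\sum_lp_le^{\lambda_l\cdot x}$ be a finite sum with $\lambda_l\in\mathbb C^k$; the dot product is bilinear. A \emph{model} of $p$ is a sequence $\varphi_n=\sum_lp_lu_{n,l}\on\in E_n$ whose $l$th term is coherent with parameters $(\lambda_l\cdot\lambda_l/2,\sum_j\lambda_{lj}y_j)$. Models can be added and subtracted, and $\psi_n\on$ is a model of $1$. They have the following properties.
\begin{itemize}
\item[(a)] $\|\varphi_n\|^2\to\EE|p(\xi)|^2$.
\item[(b)] If $\eta=\sum_ja_jy_j$ in (\ref{shift}) with $a\in\mathbb R^k$, then $e^{s\tilde Y_n}\varphi_n$ is a model of $e^{sa\cdot x}p$.
\item[(c)] Let $z_n(\zeta)=U_nz(\zeta)$ with $z(\zeta)$ as in (\ref{coord}), and $x(\zeta)=(2\Rea\ip{y_j}\zeta)_j$. Then $\pi^{1-m}|\ip{z_n(\zeta)\on}{\varphi_n}|^2$ is $O(e^{-|\zeta|^2/2})$ uniformly in $n$ and converges to a function $q_p(\zeta)$. For Borel $F\ge0$,
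\[
\int F(x(\zeta))\,q_p(\zeta)\,d\zeta=\EE|p(\xi)|^2F(\xi+\xi'),
\]
where $\xi'$ is an independent copy of $\xi$.
\end{itemize}
Properties (a) and (b) follow from the two formulas above. For (c), note that $z_n(\zeta)\on$ is coherent with parameters $(-|\zeta|^2/2,\zeta)$, and that
$|\ip{z_n(\zeta)}{u_n}|\le1+(-|\zeta|^2/2+O(1+|\zeta|))/n$.
It suffices to check the identity for $F(x)=e^{i\vartheta\cdot x}$. Put $\nu=\bar\lambda_l+\lambda_{l'}+i\vartheta$. By Gaussian integration, the coefficient of $\bar p_lp_{l'}$ on either side is $\exp(\nu\cdot\nu/2-\vartheta\cdot\vartheta/2)$.

4) \emph{Two exponential bounds.}
We claim that for every $s>0$, every $(X,c)\in\cC$ and every model $\varphi_n$ of $p$,
\begin{align}
\limsup_n\ip{\varphi_n}{e^{s\hat Z_n}\varphi_n}&\le\EE|p(\xi)|^2e^{s(c+(a_0-a(X))\cdot\xi)},\label{A}\\
\limsup_n\ip{\varphi_n}{e^{-s\hat Z_n}\varphi_n}&\le C(1+s)^k\,\EE|p(\xi)|^2e^{-s\chi(\xi)},\label{B}
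\end{align}
where $C$ depends only on $d$ and $b$. Put $t=s/\sqrt n$.

Choose $(X_n,c_n)\in\cC_n$ converging to $(X,c)$. Since $nt^3\to0$ and $t\log\kappa_n\to0$, (\ref{low1}) gives $e^{-s\hat L_n}\le(1+o(1))e^{s(c_n-\tilde X_n)}$. Take the expectation in $e^{s\tilde J_n/2}\varphi_n$ and use (a) and (b). This proves (\ref{A}).

For (\ref{B}), apply Lemma \ref{lem:upper} to $e^{-s\tilde J_n/2}\varphi_n$, which is a model of $e^{-sa_0\cdot x/2}p$. For fixed $\zeta$ and $z=z_n(\zeta)$ we have, uniformly in $X\in\cT$,
\[
-n\log\ip z{e^{-tX}z}-s\sqrt nf(\rho_n)=s\big(2\Rea\ip{\eta_\rho(X)}\zeta-\sqrt n\,c_{\rho_n}(X)\big)-\frac{s^2}2|\eta_\rho(X)|^2+o(1).
\]
The maximum over $X$ therefore converges to $M_s(x(\zeta))$, where
\[
M_s(x)=\max_{(X,c)\in\cC}\big[s(a(X)\cdot x-c)-s^2|a(X)|^2/2\big].
\]
By (\ref{weight}), (c) and dominated convergence, the left-hand side of (\ref{B}) is at most
$\EE|p(\xi)|^2e^{-sa_0\cdot\xi+M_s(\xi+\xi')}$. Since $|a(X)|\le2b$,
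\[
M_s(x+x')\le sh(x)+\min\{|x'|^2/2,\ 2bs|x'|\}.
\]
Finally $\EE\exp\min\{|\xi'|^2/2,2bs|\xi'|\}\le C(1+s)^k$. Indeed, the integrand with respect to Lebesgue measure is at most $1$ on $|x'|\le8bs$ and at most $e^{-|x'|^2/4}$ elsewhere. This proves (\ref{B}).

5) \emph{Conclusion.}
We use the fact that trigonometric polynomials are dense in $L^2$ of any finite Borel measure on $\mathbb R^k$. Fix $r\in\mathbb R$ and $\delta>0$. For a model $\varphi_n$ of $p$,
\[
\|\{\hat Z_n\le r\}\psi_n\on\|\le\|\psi_n\on-\varphi_n\|+\ip{\varphi_n}{e^{s(r-\hat Z_n)}\varphi_n}^{1/2}.
\]
Let $n\to\infty$, using (a) and (\ref{B}). Next let $p$ tend to the indicator of $\{\chi>r+\delta\}$ in $L^2$ of the Gaussian measure weighted by $1+e^{-s\chi}$. The square of the last term becomes at most $C(1+s)^ke^{-s\delta}$. Letting $s\to\infty$ gives
\[
\limsup_n\|\{\hat Z_n\le r\}\psi_n\on\|^2\le\Pr\{\chi(\xi)\le r+\delta\}.
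\]

The set $\{\chi<r-\delta\}$ is the union of the open sets $\{c+(a_0-a(X))\cdot x<r-\delta\}$ over $(X,c)\in\cC$. Choose disjoint Borel sets $V_1,\dots,V_N$, each contained in one of these, which exhaust it up to probability $\delta$. For models $\varphi_{n,j}$ of polynomials $p_j$,
\[
\|\{\hat Z_n\ge r\}\psi_n\on\|\le\Big\|\psi_n\on-\sum_j\varphi_{n,j}\Big\|+\sum_j\ip{\varphi_{n,j}}{e^{s(\hat Z_n-r)}\varphi_{n,j}}^{1/2}.
\]
Take limits in the same order, using (\ref{A}) and letting $p_j$ tend to the indicator of $V_j$. The last sum becomes at most $Ne^{-s\delta/2}$, which vanishes as $s\to\infty$. Thus
\[
\limsup_n\|\{\hat Z_n\ge r\}\psi_n\on\|^2\le\Pr\{\chi(\xi)\ge r-\delta\}+\delta .
\]
The two tail bounds prove the convergence in distribution.

For fixed $\rho$ and $\cA$, (\ref{A}) and (\ref{B}) with $p=1$ give uniform integrability. So the mean of $\hat Z_n$, which is $(D(\rho\on\|\Omega_n)-nD_\cA(\rho))/\sqrt n$, tends to $\EE W$. By (\ref{dom}), $D(\rho\on\|\Omega_n)$ is within $\log\kappa_n$ of the left-hand side of (\ref{mean}).
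\end{IEEEproof}

\section{Mixed memoryless sources with general mixture}
We return to (\ref{mixed}) under the following conditions.
\begin{itemize}
\item The null hypothesis is $\bar\rho_n$, with arbitrary $w$ and arbitrary measurable $\theta\mapsto\rho_\theta$.
\item The alternative hypothesis is $\bar\sigma_n$, where the support $\cA$ of $v$ consists of faithful states.
\end{itemize}
The support is compact, hence admissible for some $b$. Write $D_\theta=D_\cA(\rho_\theta)$.

Let $v_r>0$ be the infimum of the masses of the balls of radius $r$ centred in $\cA$. Call $v$ \emph{regular} if $r\log v_r\to0$ as $r\to0$. Finite mixtures are regular, as is every $v$ for which $v_r$ is bounded below by a power of $r$. For a general $v$ the local masses matter. We record them by
\[
\pi_n(\sigma)=-\log\int e^{-nD_{\max}(\sigma\|\sigma')}dv(\sigma'),\qquad\cA_n=\{e^{-\pi_n(\sigma)/n}\sigma\mid\sigma\in\cA\},
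\]
where $D_{\max}(\sigma\|\sigma')=\min\{c\mid\sigma\le e^c\sigma'\}$. Since $\pi_n$ is continuous and $0\le\pi_n\le nb$, the set $\cA_n$ is admissible with constant $2b$.

\begin{theorem}[Second-order $\eps$-optimum exponent]\label{th:mixed}
Let $0\le\eps<1$. If $v$ is regular, then
\begin{equation}\label{main}
B_\eps(R)=\sup\Big\{S\Bigm|\int_{\{D_\theta<R\}}dw(\theta)+\int_{\{D_\theta=R\}}\Phi_\theta(S)\,dw(\theta)\le\eps\Big\},
\end{equation}
where $\Phi_\theta(S)=\Pr\{W(\rho_\theta,\cA)\le S\}$. For arbitrary $v$, the same formula holds with the second integral replaced by $\limsup_n\int_{\{D_\theta=R\}}\Phi_{\theta,n}(S)\,dw(\theta)$, where
\[
\Phi_{\theta,n}(S)=\Pr\Big\{\min_{X\in\cT(\cA_n)}\Big[\sqrt n\big(D(\rho_\theta\|e^X)-R\big)+\Gamma_{\rho_\theta}(\log\rho_\theta-X)\Big]\le S\Big\}.
\]
\end{theorem}
\begin{IEEEproof}
By the definition of $D_{\max}$ we have $e^{-\pi_n(\sigma)}\sigma\on\le\bar\sigma_n$, so $\Omega_n(\cA_n)\le\bar\sigma_n$. Conversely, let $V$ run over the cells of $\cA$, with chosen points $\sigma_V$. Then $v(V)\le e^{1-\pi_n(\sigma_V)}$, and
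\[
\bar\sigma_n\le e\sum_Vv(V)\sigma_V\on\le e^2(Cn)^m\kappa_n\Omega_n(\cA_n).
\]
Thus $\Omega_n(\cA_n)$ represents the alternative. Moreover $\max\pi_n\le Cnr-\log v_r$ for every $r>0$. Hence $\max\pi_n=o(n)$, and $D_{\cA_n}\to D_\cA$ because $0\le D_{\cA_n}-D_\cA\le\max\pi_n/n$.

In Theorem \ref{th:general} we now have
\[
K(R,S)=\limsup_n\int\Tr\rho_\theta\on\{Z_n\le nR+\sqrt nS\}\,dw(\theta).
\]
By Theorem \ref{th:limit} the integrand tends to $1$ if $D_\theta<R$ and to $0$ if $D_\theta>R$. For each $\delta>0$ it lies between $\Phi_{\theta,n}(S-\delta)-o(1)$ and $\Phi_{\theta,n}(S+\delta)+o(1)$, uniformly in $\theta$. So $K(R,S)$ lies between the values at $S-\delta$ and $S+\delta$ of the expression that is compared with $\eps$ in the theorem. The two suprema therefore agree.

If $v$ is regular, the choice $r=\delta/\sqrt n$ with arbitrary $\delta>0$ shows that $\max\pi_n=o(\sqrt n)$. Then $\Omega_n(\cA)$ itself represents the alternative. The same argument, with the limit $W(\rho_\theta,\cA)$ and Fatou's lemma, gives (\ref{main}).
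\end{IEEEproof}

\begin{remark}
If the elements of $\cA$ commute, the law of large numbers gives $f(\rho)=\max_{\sigma\in\cA}\Tr\rho\log\sigma$. By the minimax theorem each $X\in\cT$ is dominated by a convex combination of the $\log\sigma$. Hence $W$ is the minimum of $\Gamma_\rho(\log\rho-\log\sigma)$ over those $\sigma\in\cA$ which minimize $D(\rho\|\sigma)$. This includes the classical problem left open in \cite{HN}. If $\cA$ is a single state, (\ref{main}) reduces to the formulas of \cite{HN} and \cite{Li,TH}.
\end{remark}

\begin{remark}
Let $\cA$ be the unitary orbit of a state with eigenvalues $q_1>q_2=\dots=q_d>0$. On the Schur--Weyl component $\lambda$, the Haar mixture is a scalar not exceeding $\prod_iq_i^{\lambda_i}$. Under $\rho\on$, $\lambda/n$ converges to the spectrum of $\rho$ \cite{KW}. Hence $f(\rho)=\log q_2+\|\rho\|\log(q_1/q_2)$. At $\rho=I/d$, $W$ is therefore $-\log(q_1/q_2)$ times the largest eigenvalue of $\Delta$, a scaled traceless GUE matrix.
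\end{remark}

\section{Hypothesis testing with compound sources}
\subsection{Memoryless compound sources}
Let $\cN$ be a compact set of states and $\cA$ a compact set of faithful states. Take $\cN_n=\{\rho\on\mid\rho\in\cN\}$ and $\cB_n=\{\sigma\on\mid\sigma\in\cA\}$. This is the composite i.i.d.\ problem of \cite{BBH,MSW}.

\begin{theorem}\label{th:compound}
Let $0<\eps<1$ and $R=\min_{\rho\in\cN}D_\cA(\rho)$, and let $\cN^*$ be the set of minimizers. Then
\[
-\log\beta_n(\eps)=nR+\sqrt n\,S_\eps+o(\sqrt n),\qquad S_\eps=\inf_{\rho\in\cN^*}\inf\big\{S\bigm|\Pr\{W(\rho,\cA)\le S\}\ge\eps\big\}.
\]
\end{theorem}
\begin{IEEEproof}
By (\ref{dom}), $\Omega_n(\cA)$ represents the alternative. Put $p_n(S)=\max_{\rho\in\cN}\Tr\rho\on\{Z_n\le nR+\sqrt nS\}$. By Lemma \ref{lem:oneshot}, it suffices to show that $\limsup p_n(S)<\eps$ for $S<S_\eps$ and $\liminf p_n(S)>\eps$ for $S>S_\eps$.

1) \emph{Direct Part:} Let $S<S'<S_\eps$. Take maximizers $\rho_n\to\rho$ along a subsequence which attains the $\limsup$. If $\rho\notin\cN^*$, then $p_n(S)\to0$ by Theorem \ref{th:limit}. If $\rho\in\cN^*$, we use $D_\cA(\rho_n)\ge R$ and $\liminf W_n(\rho_n,\cA)\ge W(\rho,\cA)$. The latter holds because each cluster point $X$ of the minimizers has $c_\rho(X)=0$. Theorem \ref{th:limit} and Fatou's lemma give $\limsup p_n(S)\le\Pr\{W(\rho,\cA)\le S'\}<\eps$.

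2) \emph{Converse Part:} Let $S>S'>S_\eps$. The support of $W(\rho,\cA)$ is an interval, since $W$ is a continuous function of $\Xi$. Hence $\Pr\{W(\rho,\cA)\le S'\}>\eps$ for some $\rho\in\cN^*$. Apply Theorem \ref{th:limit} to this $\rho$.
\end{IEEEproof}

\subsection{Correlated compound sources}
\begin{definition}[Fang, Fawzi and Fawzi \cite{FFF}]
A sequence $\cB_n$ of nonempty, compact, convex, permutation-invariant sets of positive semidefinite operators is \emph{stable} if $\cB_n\otimes\cB_k\subset\cB_{n+k}$ and the functions $h_n(T)=\max_{\sigma\in\cB_n}\Tr\sigma T$ satisfy
\[
h_{n+k}(T\otimes T')\le h_n(T)h_k(T')\qquad(T,T'\ge0).
\]
\end{definition}

Examples are the convex hulls of arbitrarily varying sources, the outputs of $n$ uses of a channel on arbitrary entangled inputs, and the Rains sets. Let $\cB_n$ be stable, and assume that $\cB_1$ contains a positive definite operator $\tau$. Constants may now depend on the hypotheses. Put $D(\gamma\|\cB_n)=\min_{\sigma\in\cB_n}D(\gamma\|\sigma)$ and
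\[
D_\cB(\rho)=\lim_{n\to\infty}\frac1nD(\rho\on\|\cB_n),
\]
which exists by subadditivity. A Hermitian matrix $G$ is a \emph{minorant} if $\Tr\rho G\le D_\cB(\rho)$ for all states $\rho$. The next two lemmas are proved in Appendix B.

\begin{lemma}\label{lem:stable}
The function $D_\cB$ is bounded and convex, and $D_\cB+H$ is concave. The alternative has a representative for which $Z_n$ is $O(\log n)$-local and
\[
\Tr\rho\on Z_n\le nD_\cB(\rho)+C\log n,\qquad G^{(n)}\le Z_n+C\log n
\]
for all states $\rho$, all minorants $G$ and all $n\ge2$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
The function $D_\cB$ is differentiable at every faithful state $\rho$. Its gradient $G(\rho)$, normalized by $\Tr\rho G(\rho)=D_\cB(\rho)$, is a minorant. For any state $\rho$ put $\rho^\delta=(1-\delta)\rho+\delta I/d$. Uniformly in $\rho$, as $\delta\to0$:
\begin{itemize}
\item $\|G(\rho^\delta)\|=O(\log\frac1\delta)$;
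\item $D_\cB(\rho^\delta)$ and $\Tr\rho G(\rho^\delta)$ are both $D_\cB(\rho)+O(\delta\log\frac1\delta)$;
\item $\eta_\rho(G(\rho^\delta))$ converges.
\end{itemize}
Moreover, $z\mapsto D_\cB(\rho_z)$ is Lipschitz on the unit sphere of $E$.
\end{lemma}

Define $V(\rho)=\lim_{\delta\to0}|\eta_\rho(G(\rho^\delta))|^2$. For faithful $\rho$ this is the variance of $G(\rho)$ in $\rho$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{th:corr}
Let $0<\eps<1$.
\begin{itemize}
\item[(i)] For any state $\rho$ and the null hypothesis $\rho\on$,
\[
-\log\beta_n(\eps)=nD_\cB(\rho)+\sqrt{nV(\rho)}\,\Phi^{-1}(\eps)+o(\sqrt n).
\]
For the mixed null hypothesis $\bar\rho_n$, (\ref{main}) holds with $D_\theta=D_\cB(\rho_\theta)$ and with $\Phi_\theta$ the distribution function of $N(0,V(\rho_\theta))$.
\item[(ii)] For any stable null hypothesis $\cN_n$ and $R=\min_{\rho\in\cN_1}D_\cB(\rho)$,
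\[
-\log\beta_n(\eps)=nR+O(\sqrt n).
\]
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Let $s>0$ be fixed and $t=s/\sqrt n$. For minorants $G$ with $\|G\|=O(\log n)$, Lemmas \ref{lem:stable} and \ref{lem:lower} give
\begin{equation}\label{order}
e^{-tZ_n}\le(1+o(1))\,e^{-tG^{(n)}}.
\end{equation}

\emph{Proof of (i):} Take $G=G(\rho^{1/n})$ and $\psi=\sqrt\rho$. Put $\hat Z=(Z_n-nD_\cB(\rho))/\sqrt n$ and $\hat G=(G^{(n)}-nD_\cB(\rho))/\sqrt n$. By Lemma \ref{lem:smooth} and Lindeberg's theorem, the distribution of $\hat G$ in $\rho\on$ tends to $N(0,V(\rho))$. Applying (\ref{order}) to the vector $\{\hat G>r+\delta\}\psi\on$ gives
\[
\|\{\hat Z\le r\}\psi\on\|\le\|\{\hat G\le r+\delta\}\psi\on\|+(1+o(1))e^{-s\delta/2}.
\]
Since $s$ and $\delta$ are arbitrary, every subsequential limit law of $\hat Z$ on $[-\infty,\infty]$ stochastically dominates $N(0,V(\rho))$. By (\ref{order}) the negative parts of $\hat Z$ are uniformly integrable, and by Lemma \ref{lem:stable} its mean is at most $o(1)$. So the limit law has mean at most zero, and it must equal $N(0,V(\rho))$. The expansion follows from Lemma \ref{lem:oneshot}. The mixed case follows as in Theorem \ref{th:mixed}.

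\emph{Proof of (ii):} The upper bound follows from (i), because $\rho\on\in\cN_n$ for $\rho\in\cN_1$. For the lower bound let $t=1/\sqrt n$, and let $G$ be the gradient at a minimizer of $D_\cB$ over the convex set $\{\rho^{1/n}\mid\rho\in\cN_1\}$. First-order optimality and Lemma \ref{lem:smooth} give $\|G\|=O(\log n)$ and
\begin{equation}\label{drift}
\Tr\rho G\ge R-O(n^{-1}\log n)\qquad(\rho\in\cN_1).
\end{equation}
We claim that $G'=G+tG^2-CtI$ is a minorant for a suitable $C$ and large $n$. For any state $\rho$ put $g=\Tr\rho G$ and $\eta=\eta_\rho(G)$, and let $z$ be $\sqrt\rho+2t\eta$ normalized. Since $t\|G\|\to0$, the Lipschitz property yields
\[
g+3t|\eta|^2\le\ip z{Gz}\le D_\cB(\rho_z)\le D_\cB(\rho)+C_1t|\eta| .
\]
Hence $g+2t|\eta|^2\le D_\cB(\rho)+Ct$. We also have $g+2tg^2\le D_\cB(\rho)+Ct$. This is clear if $|g|\le2\sup|D_\cB|$; otherwise $g$ is negative and the left-hand side is at most $g/2\le D_\cB(\rho)$. Averaging the two inequalities proves the claim.

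Now $e^{-x-x^2}\le1-x$ for $|x|\le1/2$, so $e^{-tG'}\le e^{C/n}(I-tG)$. By (\ref{order}) for $G'$, the stability of $\cN_n$ and (\ref{drift}), every $\gamma\in\cN_n$ satisfies
\[
\Tr\gamma e^{-tZ_n}\le C_2\Tr\gamma(I-tG)\on\le C_2\max_{\rho\in\cN_1}(1-t\Tr\rho G)^n\le C_3e^{-\sqrt nR}.
\]
Thus $\Tr\gamma\{Z_n\le nR+\sqrt nS\}\le C_3e^S$. Take $S=\log(\eps/C_3)$ and apply Lemma \ref{lem:oneshot}.
\end{IEEEproof}

\section{Concluding remarks}
We have determined the second-order exponent for two mixed memoryless quantum sources and for composite i.i.d.\ hypotheses. In both cases it is governed by the one-site observables which support a regularized divergence. For stable correlated alternatives the same comparison gives a Gaussian law at every null state, and an $O(\sqrt n)$ remainder for every stable null hypothesis.

Three questions remain. Our proof of Theorem \ref{th:limit} does not allow singular states in the support of the alternative. It gives no rate for the $o(\sqrt n)$ term. In Theorem \ref{th:corr}(ii) the order $\sqrt n$ is optimal by part (i), but we have not identified the coefficient.

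\appendices
\section{Proof of Lemma \ref{lem:upper}}
We use the following theorem of Berndtsson \cite[Theorem 1.2]{Ber}.

\emph{Let $\mathcal X\to\mathcal Y$ be a proper holomorphic submersion with $\mathcal X$ K\"ahler, and let $\mathcal L$ be a line bundle on $\mathcal X$ with a smooth semipositive metric. Then the bundle over $\mathcal Y$ with fibres $H^0(\mathcal X_y,K_{\mathcal X_y}\otimes\mathcal L)$ and the $L^2$ metric is Nakano semipositive.}

In particular, the logarithm of the norm of any holomorphic section of the dual bundle is plurisubharmonic. Fix $0<t\le1$.

1) \emph{A concave function.}
For nonzero $\rho\ge0$ of arbitrary trace put $g_N(\rho)=(\Tr\rho\oN\Omega_N^{-t})^{1/N}$. Then $\Tr\rho\le g_N(\rho)\le e^{tb}\Tr\rho$. Splitting $N$ sites into blocks of length $k$ and a remainder, (\ref{dom}) gives $\liminf_Ng_N\ge\kappa_k^{-t/k}g_k$. Hence $g=\lim g_N$ exists, and
\begin{equation}\label{fekete}
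g_N^N\le\kappa_N^t\,g^N .
\end{equation}
Expanding the tensor power and using (\ref{dom}) again,
\[
g_N(\rho+\rho')^N\ge\binom Nk(\kappa_k\kappa_{N-k})^{-t}g_k(\rho)^kg_{N-k}(\rho')^{N-k}.
\]
With $k/N\to g(\rho)/(g(\rho)+g(\rho'))$ we get $g(\rho+\rho')\ge g(\rho)+g(\rho')$. As $g$ is homogeneous of degree one, it is concave.

The derivative of $g_N$ at $\rho$ in a direction $\rho'\ge0$ is
\[
g_N(\rho)\,\frac{\Tr(\rho'\otimes\rho^{\otimes(N-1)})\Omega_N^{-t}}{\Tr\rho\oN\Omega_N^{-t}}\le e^{2tb}\Tr\rho',
\]
because $L_N$ is $b$-local. Thus $g(\rho+\rho')\le g(\rho)+e^{2tb}\Tr\rho'$.

Let $\rho>0$ and choose a supergradient $Y$ at $\rho$. By homogeneity $g(\rho')\le\Tr\rho'Y$ for all $\rho'\ge0$, with equality at $\rho$. From $g\ge\Tr$ we get $Y\ge I$. Evaluating at $\rho-u\rho'$ for small $u>0$ and using the last bound, we get $Y\le e^{2tb}I$. So $Y=e^{-tX}$ with $-2bI\le X\le0$.

We claim that $X\in\cT$. By (\ref{fekete}), the positive symmetric operator $(Y^{-1/2})\oN\Omega_N^{-t}(Y^{-1/2})\oN$ has expectation at most $\kappa_N^t$ in every tensor power state, and hence in $\omega_N$. Its norm is attained on a symmetric state, so by (\ref{univ}) the norm is at most $d_N\kappa_N^t$. Thus $\Omega_N^{-t}\le d_N\kappa_N^tY\oN$, and taking logarithms gives $X^{(N)}\le L_N+O(\log N)$. Put $N=kj$ and use (\ref{dom}). It follows that $k$ times the largest eigenvalue of $X^{(j)}-L_j-\log\kappa_j$ is at most $O(\log k)$. Letting $k\to\infty$ proves the claim. Consequently
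\begin{equation}\label{gmin}
g(\rho)\ge\min_{X\in\cT}\Tr\rho e^{-tX}\qquad(\rho>0).
\end{equation}

2) \emph{Interpolation.}
For $\tau\in\mathbb C$ and $z\in E\setminus\{0\}$ put
\[
\phi(\tau,z)=\frac1N\log\big\|(\kappa_N\Omega_N)^{-\tau/2}z\oN\big\|^2 .
\]
This function is smooth and plurisubharmonic, depends on $\tau$ only through $\Rea\tau$, and satisfies $\phi(\tau,cz)=\phi(\tau,z)+\log|c|^2$. So $(n+m)\phi$ defines a semipositive metric on $\mathcal O(n+m)$ over $\mathbb C\times\mathbb P(E)$. The canonical bundle of $\mathbb P(E)$ is $\mathcal O(-m)$. The fibres in Berndtsson's theorem therefore consist of the homogeneous polynomials $z\mapsto\ip\varphi{z\on}$ with $\varphi\in E_n$. Up to a fixed factor, the squared norm is $\ip\varphi{Q(\Rea\tau)\varphi}$, where
\[
Q(u)=d_n\int P_z\on\,e^{-(n+m)\phi(u,z)}dz\qquad\text{on }E_n .
\]
The dual fibre is $E_n$ with the metric $Q(\Rea\tau)^{-1}$. Hence $\log\ip{y(\tau)}{Q(\Rea\tau)^{-1}y(\tau)}$ is subharmonic for every holomorphic $y:\mathbb C\to E_n$.

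We have $Q(0)=I$. Take $y(\tau)=Q(1)^{(\tau-t)/2}y_0$ with $y_0\ne0$. The subharmonic function is bounded on $0\le\Rea\tau\le1$ and equals $\log\ip{y_0}{Q(1)^{-t}y_0}$ on both boundary lines. The maximum principle at $\tau=t$ gives $Q(t)^{-1}\le Q(1)^{-t}$, that is, $Q(t)\ge Q(1)^t$.

For $A\in\cA$, (\ref{dom}) gives $e^{\phi(1,z)}\le\ip z{A^{-1}z}$. Computing the Gaussian integral of $z\on(z\on)^*e^{-\ip z{A^{-1}z}}$ over $E$ in polar coordinates shows that
\[
d_n\int P_z\on\ip z{A^{-1}z}^{-(n+m)}dz=(\det A)^dA\on\ge e^{-bm}A\on\qquad\text{on }E_n .
\]
Averaging over the chosen points of $\cA$ yields $Q(1)\ge e^{-bm}\Omega_n$. Therefore $\Omega_n^t\le e^{tbm}Q(t)$ on $E_n$.

Finally let $N\to\infty$. On the unit sphere $\phi(t,z)$ converges boundedly to $\log g(\rho_z)\ge0$. Hence $e^{-(n+m)\phi(t,z)}$ converges boundedly to a limit not exceeding $g(\rho_z)^{-n}$. Since $\rho_z>0$ for almost every $z$, (\ref{gmin}) gives (\ref{up}). \hfill\IEEEQED

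\section{Proofs of Lemmas \ref{lem:stable} and \ref{lem:smooth}}
\emph{Proof of Lemma \ref{lem:stable}:}

1) \emph{The representative.}
Among the symmetric elements of $\cB_n$, let $\Omega^0$ maximize the determinant on $E_n$. The maximum is positive because $\tau\on\in\cB_n$. First-order optimality gives $\Tr_{E_n}(\Omega^0)^{-1}\sigma\le d_n$ for symmetric $\sigma\in\cB_n$. Thus $\sigma\le d_n\Omega^0$ on $E_n$, and hence on $\cH\on$, since $E_n$ contains a purification of each symmetric state.

Consider the convex set of all $Y\ge0$ such that $\Tr YT\le h_n(T)$ for every $T\ge0$. By the two stability conditions it is preserved by the maps $\mathcal R_i(Y)=\tau_i\otimes\Tr_iY/h_1(I)$. So it contains
\[
\Omega_n=\prod_{i=1}^n\big((1-\tfrac1n)\,\mathrm{id}+\tfrac1n\mathcal R_i\big)(\Omega^0)\ge\tfrac14\Omega^0 .
\]
For symmetric $T\ge0$ we obtain $\Tr\Omega_nT\le h_n(T)\le d_n\Tr\Omega^0T\le4d_n\Tr\Omega_nT$. Thus $\Omega_n$ is a representative, and $\Omega_n\le d_n\Omega^0$.

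2) \emph{Locality.}
Write $\asymp$ for two-sided operator inequalities up to factors polynomial in $n$. Fix a site $i$. We have $\Omega_n=(1-\frac1n)Y+\frac1n\mathcal R_i(Y)$, where $Y>0$ is symmetric in the other sites. Since $Y\le d\,I_i\otimes\Tr_iY$, it follows that $\Omega_n\asymp\Omega':=I_i\otimes\Tr_iY$.

Let $\omega'=I_i\otimes\omega_{n-1}$. Clearly $\omega_n\le\omega'$. By (\ref{univ}),
\[
d_n\omega_n\ge\int\Big(\big(1-\tfrac1n\big)\rho_z+\frac I{nd}\Big)^{\otimes n}dz\ge\frac{\omega'}{e\,n\,d}.
\]
So $\omega_n\asymp\omega'$. The operator $\omega'$ is a linear combination of permutations of the other sites, and thus commutes with $\Omega_n$ and $\Omega'$. Therefore
\[
e^{Z_n}=\omega_n\Omega_n^{-1}\asymp\omega'\Omega_n^{-1}\asymp\omega'\Omega'^{-1},
\]
and $Z_n$ is $O(\log n)$-local.

3) \emph{The inequalities.}
For a symmetric state $\gamma$, (\ref{univ}) and $\Omega_n\le d_n\Omega^0$ give
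\begin{equation}\label{b1}
D(\gamma\|\cB_n)\le D(\gamma\|\Omega^0)\le\Tr\gamma Z_n+2\log d_n .
\end{equation}
The operator $M_n=e^{Z_n}/(4d_n)$ satisfies $h_n(M_n)\le1$. By stability, so do tensor products of such operators. Recall that $D(\gamma\|\sigma)\ge\Tr\gamma\log M-\log\Tr\sigma M$ for $M>0$. With $M=M_n^{\otimes k}$, $\gamma=\rho^{\otimes nk}$ and $k\to\infty$, this gives
\begin{equation}\label{b2}
\Tr\rho\on Z_n\le nD_\cB(\rho)+\log4d_n .
\end{equation}

The next step is the superadditivity argument of \cite{FFF}; for the Rains sets see also \cite{LamiPPT}. Let $\gamma$ be any state on $n$ sites, with marginals $\gamma_i$. In $\gamma^{\otimes k}$ group together the $k$ copies of each site, and take $M=M_k\on$. Then
\[
kD(\gamma\|\cB_n)\ge D(\gamma^{\otimes k}\|\cB_{nk})\ge\sum_i\Tr\gamma_i^{\otimes k}\log M_k .
\]
Divide by $k$ and let $k\to\infty$, using (\ref{b1}). We get
\begin{equation}\label{b3}
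D(\gamma\|\cB_n)\ge\sum_iD_\cB(\gamma_i).
\end{equation}
For a minorant $G$, (\ref{b1}) and (\ref{b3}) give $\Tr\gamma G^{(n)}\le\Tr\gamma Z_n+2\log d_n$ for all symmetric states $\gamma$. Both operators are symmetric, so $G^{(n)}\le Z_n+2\log d_n$.

We have $-\log h_1(I)\le D_\cB(\rho)\le D(\rho\|\tau)$, so $D_\cB$ is bounded. If $\gamma$ is a product of $k$ factors $\rho$ and $n-k$ factors $\rho'$, then (\ref{b1})--(\ref{b3}) and closure under tensor products give
\[
D(\gamma\|\cB_n)=kD_\cB(\rho)+(n-k)D_\cB(\rho')+O(\log n).
\]
The state $(u\rho+(1-u)\rho')\on$ is a mixture of such products, with $k$ of mean $un$. The function $D(\cdot\|\cB_n)$ is convex, and $D(\cdot\|\cB_n)+H$ is concave as a minimum of linear functions. Dividing by $n$ transfers these properties to $D_\cB$ and $D_\cB+H$. \hfill\IEEEQED

\medskip
\emph{Proof of Lemma \ref{lem:smooth}:}

On faithful states $D_\cB$ is convex and is also the sum of a concave and a smooth function. It is therefore differentiable. The tangent inequalities for $D_\cB$ and $D_\cB+H$ read
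\begin{equation}\label{tangent}
0\le D_\cB(\rho')-\Tr\rho'G(\rho)\le D(\rho'\|\rho)\qquad\text{for all states }\rho'.
\end{equation}
Since $D(\rho'\|\rho^\delta)\le\log(d/\delta)$ and $D(\rho\|\rho^\delta)\le-\log(1-\delta)$, the first two items follow.

Let $\delta\le1/2$ and $\delta'\in[\delta/2,\delta]$, and let $s_i$ be the eigenvalues of $\rho^{\delta'}$. For a unit vector $z$ with $|z-\sqrt\rho|\le2\sqrt\delta$, the entries of $Y=\rho_z-\rho^{\delta'}$ in the eigenbasis of $\rho$ satisfy $|Y_{ij}|^2\le C\delta(s_i+s_j)$. By operator concavity, the logarithm lies below its tangent at $\rho^{\delta'}$. Hence
\[
D(\rho_z\|\rho^{\delta'})\le\sum_{i,j}|Y_{ij}|^2\,\frac{\log s_i-\log s_j}{s_i-s_j}\le C\delta\log\frac1\delta ,
\]
where the quotient is $1/s_i$ if $s_i=s_j$. Put $M=G(\rho^\delta)-G(\rho^{\delta'})$ and $\eta=\eta_\rho(M)$. By (\ref{tangent}), $|\ip z{Mz}|\le C\delta\log\frac1\delta$ for all such $z$. If $\eta\ne0$, the values of $\ip z{Mz}$ at $z=\sqrt{1-\delta}\sqrt\rho\pm\sqrt\delta\,\eta/|\eta|$ differ by $4\sqrt{\delta(1-\delta)}\,|\eta|$. Hence $|\eta|\le C\sqrt\delta\log\frac1\delta$. This bound is summable over dyadic $\delta$, so $\eta_\rho(G(\rho^\delta))$ is bounded and converges, uniformly in $\rho$.

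The gradient of $z\mapsto D_\cB((\rho_z)^\delta)$ on the sphere has norm $2(1-\delta)|\eta_{\rho_z}(G((\rho_z)^\delta))|$. These functions are thus uniformly Lipschitz, and so is their limit $D_\cB(\rho_z)$. \hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{HP} F. Hiai and D. Petz, ``The proper formula for relative entropy and its asymptotics in quantum probability,'' \emph{Commun. Math. Phys.}, vol. 143, 1991.
\bibitem{ON} T. Ogawa and H. Nagaoka, ``Strong converse and Stein's lemma in quantum hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{Str} V. Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962.
\bibitem{Li} K. Li, ``Second-order asymptotics for quantum hypothesis testing,'' \emph{Ann. Statist.}, vol. 42, 2014.
\bibitem{TH} M. Tomamichel and M. Hayashi, ``A hierarchy of information quantities for finite block length analysis of quantum tasks,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
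\bibitem{HN} T. S. Han and R. Nomura, ``First- and second-order hypothesis testing for mixed memoryless sources with general mixture,'' arXiv:1703.06279.
\bibitem{BBH} M. Berta, F. G. S. L. Brand\~ao, and C. Hirche, ``On composite quantum hypothesis testing,'' \emph{Commun. Math. Phys.}, vol. 385, 2021.
\bibitem{MSW} M. Mosonyi, Z. Szil\'agyi, and M. Weiner, ``On the error exponents of binary state discrimination with composite hypotheses,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
\bibitem{Lami} L. Lami, ``Generalised quantum Sanov theorem revisited,'' arXiv:2510.06340.
\bibitem{KY} H. Kanazawa and H. Yamasaki, ``Generalized quantum Stein's lemma for mixed sources,'' arXiv:2605.20776.
\bibitem{FCCGH} K. Fang, M. X. Cao, H.-C. Cheng, L. Gao, and M. Hayashi, ``Minimax games for quantum channel discrimination,'' arXiv:2609.09839.
\bibitem{HC} M. Hayashi and H.-C. Cheng, ``Quantum hypothesis testing with covariant measurements,'' arXiv:2611.35770.
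\bibitem{HT} M. Hayashi and M. Tomamichel, ``Correlation detection and an operational interpretation of the R\'enyi mutual information,'' \emph{J. Math. Phys.}, vol. 57, 2016.
\bibitem{GR} L. Gao and M. Rahaman, ``Generalized Stein's lemma and asymptotic equipartition property for subalgebra entropies,'' arXiv:2401.03090.
\bibitem{FFF} K. Fang, H. Fawzi, and O. Fawzi, ``Generalized quantum asymptotic equipartition,'' arXiv:2411.04035.
\bibitem{Hay} M. Hayashi, ``Universal coding for classical-quantum channel,'' \emph{Commun. Math. Phys.}, vol. 289, 2009.
\bibitem{CKR} M. Christandl, R. K\"onig, and R. Renner, ``Postselection technique for quantum channels with applications to quantum cryptography,'' \emph{Phys. Rev. Lett.}, vol. 102, 2009.
\bibitem{FMVW} P. E. Frenkel, M. Mosonyi, P. Vrana, and M. Weiner, ``Error bounds for composite quantum hypothesis testing and a new characterization of the weighted Kubo-Ando geometric means,'' arXiv:2503.13379.
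\bibitem{MSR} G. Mazzola, D. Sutter, and R. Renner, ``Robust generalized quantum Stein's lemma,'' arXiv:2605.16500.
\bibitem{KG} J. Kahn and M. Gu\c{t}\u{a}, ``Local asymptotic normality for finite dimensional quantum systems,'' \emph{Commun. Math. Phys.}, vol. 289, 2009.
\bibitem{Ber} B. Berndtsson, ``Curvature of vector bundles associated to holomorphic fibrations,'' \emph{Ann. of Math.}, vol. 169, 2009.
\bibitem{Ber2} B. Berndtsson, ``Probability measures related to geodesics in the space of K\"ahler metrics,'' arXiv:0907.1806.
\bibitem{Fin} S. Finski, ``Toeplitz operators, submultiplicative filtrations and weighted Bergman kernels,'' arXiv:2411.05566.
\bibitem{NH} H. Nagaoka and M. Hayashi, ``An information-spectrum approach to classical and quantum hypothesis testing for simple hypotheses,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{RW} R. T. Rockafellar and R. J-B Wets, \emph{Variational Analysis}. Springer, 1998.
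\bibitem{KW} M. Keyl and R. F. Werner, ``Estimating the spectrum of a density operator,'' \emph{Phys. Rev. A}, vol. 64, 2001.
\bibitem{LamiPPT} L. Lami, ``On PPT entanglement distillation,'' arXiv:2610.12454.
\end{thebibliography}
\end{document}
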